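\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vt}{\vartheta}
\newcommand{\LSU}{\varphi^{LSU}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Optimal False Discovery Rate Bounds under Archimedean Copulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the false discovery rate (FDR) of the linear step-up test at nominal level $q$ for $m$ $p$-values with an Archimedean copula, $m_0$ of which belong to true null hypotheses. For completely monotone generators, Bodnar and Dickhaus (2014) lowered the classical bound $m_0q/m$ by an amount which depends on the unknown distributions of the other $m_1=m-m_0$ $p$-values. We derive a bound which does not involve these distributions and prove that it is asymptotically optimal. It follows that Dirac-uniform configurations are asymptotically least favorable if $m_0$ is free, but in general not if $m_0$ is prescribed. We then remove the assumption of complete monotonicity. For uniform null $p$-values and $q\le1/2$, the largest FDR over all $m$-variate Archimedean copulae exceeds $m_0q/m$ by a relative amount of exact order $m^{-1/2}\log(2+m_1/\sqrt m)$, uniformly in $m$, $m_0$ and $q$.
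\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

The linear step-up test $\LSU$ of Benjamini and Hochberg (1995) is the usual tool for controlling the false discovery rate (FDR), and its behavior under dependency has been studied at length. Its FDR is at most $m_0q/m$ under positive regression dependency (Benjamini and Yekutieli, 2001; Sarkar, 2002). Without any assumption, this bound has to be multiplied by $\sum_{k\le m}1/k$ (Benjamini and Yekutieli, 2001; Guo and Rao, 2008). Several intermediate classes have been treated more recently. Su (2018) and Chi, Ramdas and Wang (2022) obtained inflation factors free of $m$ for positively and for negatively dependent null $p$-values, respectively. Dobriban (2026) and Lei (2026) showed that Gaussian dependency can inflate the FDR, and Li and Zhang (2026) determined the worst case under conditional independence.

The closest earlier work is that of Bodnar and Dickhaus (2014). For an Archimedean copula with completely monotone generator $\psi$ they proved the bound $m_0q/m-b(m,\vt,\psi)$, where $b\ge0$. Two questions remained. The term $b$ depends on the unknown parameter $\vt$, and it was evaluated at Dirac-uniform configurations under the unproved assumption that these are least favorable for large $m$. Finding least favorable configurations under dependency had already been posed as a problem by Finner, Dickhaus and Roters (2007). Furthermore, complete monotonicity was regarded as harmless for large $m$, also without proof. A general Archimedean copula is neither positively nor negatively dependent, and it need not be a mixture of i.i.d.\ laws, so the results for the classes above do not settle this point.

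We address both questions. First, we give a finite-sample bound which depends only on $m$, $m_0$, $q$ and $\psi$. Second, we show that this bound is asymptotically attained. This confirms the Dirac-uniform conjecture when the supremum includes $m_0$ and refutes it for prescribed $m_0$. It also tells us exactly which generators allow an asymptotic improvement on $m_0q/m$. Third, we determine, up to absolute constants, the largest possible excess over $m_0q/m$ in the class of all Archimedean copulae.

Section~\ref{sec2} fixes the notation and recalls the earlier bound. The new results are stated in Section~\ref{sec3} and specialized to parametric families in Section~\ref{sec4}. Section~\ref{sec5} contains a discussion, and Section~\ref{sec6} the proofs.

\section{Notation and preliminaries}\label{sec2}

Let $m\ge2$, $q\in(0,1)$ and $q_k=kq/m$. A \emph{configuration} $\vt$ consists of the set $I_0=\{1,\dots,m_0\}$ of true null hypotheses, $m_0\ge1$, and the marginal distribution functions $F_1,\dots,F_m$ of the $p$-values $P_1,\dots,P_m$. The only restriction is that $F_j(t)\le t$ for $j\in I_0$. We write $\Theta$ for the set of all configurations, $\Theta(m_0)$ for those with a given $m_0$, and $\Theta^u(m_0)$ for the subset in which the null $p$-values are exactly uniform. Put $m_1=m-m_0$. For $0\le s\le m_1$, let $D(m_0,s)\in\Theta^u(m_0)$ be the configuration in which $s$ non-null $p$-values equal $0$ and the others equal $1$. Thus $D(m_0,m_1)$ is the Dirac-uniform configuration.

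The test $\LSU$ rejects the hypotheses with the $R_m=\max\{k:P_{(k)}\le q_k\}$ smallest $p$-values, where $\max\emptyset=0$. If $V_m$ of them are true, the false discovery proportion (FDP) is $V_m/(R_m\vee1)$. Its expectation is denoted by $\FDR_{\vt,\psi}$.

The copula of the $p$-values is $\psi(\sum_j\psi^{-1}(u_j))$. Let $\bE=(E_1,\dots,E_m)$ have independent standard exponential components, and put $\Sigma=\sum_jE_j$ and $\bS=\bE/\Sigma$. Then $\bS$ is uniform on the unit simplex and independent of $\Sigma$. By McNeil and Ne\v{s}lehov\'a (2009), $\psi$ generates an $m$-variate copula if and only if
\begin{equation}\label{will}
\psi(a)=\E\,(1-a/W)_+^{m-1}
\end{equation}
for a positive random variable $W$. In that case we may take $P_j=F_j^{-1}(\psi(X_j))$ with $\bX=W\bS$ and $W$ independent of $\bS$. If $\psi$ is completely monotone, then $\psi(a)=\E e^{-aZ}$ for a positive random variable $Z$ with distribution function $F_Z$, and we may instead take $\bX=\bE/Z$ with $Z$ independent of $\bE$ (Marshall and Olkin, 1988).

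Put $a_k=\psi^{-1}(q_k)$ and $t_{j,k}=\psi^{-1}(F_j(q_k))$, with the convention $\psi^{-1}(0)=\infty$. Almost surely, $P_j\le q_k$ if and only if $X_j\ge t_{j,k}$. For $i\in I_0$ and $x\in[0,\infty)^m$ let
\[
N_k(x)=1+\#\{j\ne i:x_j\ge t_{j,k}\},\qquad K_i(x)=\max\{k\le m:N_k(x)\ge k\}.
\]
We speak of a \emph{crossing at level $k$} if $N_k\ge k$. The $i$-th hypothesis is rejected if and only if $P_i\le q_{K_i(\bX)}$, and then $R_m=K_i(\bX)$. This gives the representation of Benjamini and Yekutieli (2001),
\begin{equation}\label{loo}
\FDR_{\vt,\psi}\le\frac1m\sum_{i\in I_0}\Phi_i,\qquad
\Phi_i=\sum_{k=1}^m\frac mk\,\PP(X_i\ge a_k,\ K_i(\bX)=k),
\end{equation}
with equality on $\Theta^u(m_0)$.

For completely monotone $\psi$ and $0<t<t'<1$ define
\[
h(z,t)=\frac{e^{-z\psi^{-1}(t)}}{t},\qquad
\zeta(t,t')=\frac{\log(t'/t)}{\psi^{-1}(t)-\psi^{-1}(t')}.
\]
Then $\E h(Z,t)=1$, and $h(z,t')-h(z,t)$ has the sign of $z-\zeta(t,t')$. As a chord slope of the concave function $-\log\psi$, the quantity $\zeta$ is non-decreasing in $t$ and in $t'$. The main theorem of the earlier paper reads as follows in this notation.

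\begin{theorem}[Bodnar and Dickhaus, 2014]\label{BD}
Let $\psi$ be completely monotone, $z_k^*=\zeta(q_k,q_{k+1})$ and $\Gamma^i_k(z)=\PP(K_i(\bE/z)\le k)$. Then $\FDR_{\vt,\psi}\le m_0q/m-b(m,\vt,\psi)$, where
\begin{equation}\label{b}
b(m,\vt,\psi)=\frac qm\sum_{i\in I_0}\sum_{k=1}^{m-1}
\E\Big[\{h(Z,q_{k+1})-h(Z,q_k)\}\{\Gamma^i_k(Z)-\Gamma^i_k(z_k^*)\};\ Z\ge z_k^*\Big]\ge0 .
\end{equation}
\end{theorem}

\section{Optimal FDR bounds under Archimedean copulae}\label{sec3}

We start with completely monotone generators. For $0\le s\le m_1$ put
\[
T_s(z)=\max\big\{k\le m:1+s+\#\{j<m_0:E_j\ge za_k\}\ge k\big\},\qquad
J_s=\int h(z,q_{T_s(z)})\,dF_Z(z).
\]
The random variables $J_s$ do not involve the non-null distributions.

\begin{theorem}[Parameter-free upper bound]\label{T1}
Let $\psi$ be completely monotone. For all $\vt\in\Theta^u(m_0)$,
\[
\FDR_{\vt,\psi}\le B(m,m_0,\psi):=\frac{m_0q}{m}\,\E\max_{0\le s\le m_1}J_s\le\frac{m_0q}m .
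\]
Moreover, $\FDR_{D(m_0,s),\psi}=(m_0q/m)\,\E J_s$.
\end{theorem}

Hence $B$ loses at most the interchange of a maximum and an expectation. To describe its limit we use largest crossing points, as Finner, Dickhaus and Roters (2007) did for Dirac-uniform configurations. Let $Q_z(u)=\exp(-z\psi^{-1}(qu))$ for $0<u<1/q$. For $\pi_0\in(0,1]$ and $\sigma>0$ with $q(\sigma+\pi_0)<1$, put
\[
u_\sigma(z)=\max\{u:\sigma+\pi_0Q_z(u)\ge u\},\qquad
\Lambda(\pi_0,\sigma)=\E\Big[1-\frac{\sigma}{u_\sigma(Z)}\Big].
\]

\begin{theorem}[Least favorable configurations]\label{T2}
Fix $q$ and a completely monotone $\psi$, and let $m\to\infty$.
\begin{enumerate}
\item[(a)] Suppose that $m_0/m\to\pi_0\in(0,1)$, and put $\pi_1=1-\pi_0$. All limit points of
\[
\max_{0\le s\le m_1}\FDR_{D(m_0,s),\psi},\qquad\sup_{\vt\in\Theta(m_0)}\FDR_{\vt,\psi},\qquad B(m,m_0,\psi)
\]
lie between $\sup_{0<\sigma<\pi_1}\Lambda(\pi_0,\sigma)$ and $\sup_{0<\sigma\le\pi_1}\Lambda(\pi_0,\sigma)$. These two numbers coincide if $F_Z$ is continuous.
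\item[(b)] The three sequences
\[
\max_{m_0}\FDR_{D(m_0,m_1),\psi},\qquad\sup_{\vt\in\Theta}\FDR_{\vt,\psi},\qquad\max_{m_0}B(m,m_0,\psi)
\]
converge to $\Lambda^*=\sup_{0<\sigma<1}\Lambda(1-\sigma,\sigma)$.
\end{enumerate}
\end{theorem}

Part (b) is the Dirac-uniform conjecture for large $m$. It holds for every completely monotone generator, and it allows conservative null $p$-values. Whether the classical bound can be improved is decided by a single number. Let $z_{\min}$ be the essential infimum of $Z$, and put $\omega=\PP(Z=z_{\min})$.

\begin{corollary}\label{C1}
Let $Z$ be non-degenerate and $m_0/m\to\pi_0\in(0,1)$.
\begin{enumerate}
\item[(a)] If $\omega<\pi_0q$, then $\limsup B(m,m_0,\psi)<\pi_0q$.
\item[(b)] If $\omega\ge\pi_0q$, then $\sup_{\vt\in\Theta^u(m_0)}\FDR_{\vt,\psi}\to\pi_0q$, whereas $\limsup\FDR_{D(m_0,m_1),\psi}<\pi_0q$.
\item[(c)] We have $\Lambda^*<q$ if and only if $\omega<q$.
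\item[(d)] If $F_Z$ is continuous and $z_{\min}=0$, then
\[
\liminf\Big[\sup_{\vt\in\Theta^u(m_0)}\Big\{\frac{m_0q}m-b(m,\vt,\psi)\Big\}-B(m,m_0,\psi)\Big]>0 .
\]
\end{enumerate}
\end{corollary}

By part (b), the Dirac-uniform configuration need not be least favorable for prescribed $m_0$, even in the limit. By part (d), Theorem~\ref{T1} improves the parameter-free form of Theorem~\ref{BD} by an amount which does not vanish as $m$ grows.

We now admit the set $\Psi_m$ of all generators of $m$-variate Archimedean copulae. In particular, the generator may change with $m$.

\begin{theorem}[Arbitrary generators]\label{T3}
There are absolute constants $c,C>0$ such that the following holds for all $m\ge2$ and $1\le m_0\le m$, with
\[
\Delta(m,m_1)=\frac{\log(2+m_1/\sqrt m)}{\sqrt m}.
\]
\begin{enumerate}
\item[(a)] For all $q\in(0,1)$, $\psi\in\Psi_m$ and $\vt\in\Theta(m_0)$,
$\displaystyle\ \FDR_{\vt,\psi}\le\frac{m_0q}m\Big(1+C\frac{\log m}{\sqrt m}\Big)$.
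\item[(b)] For all $q\in(0,1)$, $\psi\in\Psi_m$ and $\vt\in\Theta^u(m_0)$,
$\displaystyle\ \FDR_{\vt,\psi}\le\frac{m_0q}m\big(1+C\Delta(m,m_1)\big)$.
\item[(c)] For every $q\le1/2$ there are $\psi\in\Psi_m$ and $\vt\in\Theta^u(m_0)$ with
$\displaystyle\ \FDR_{\vt,\psi}\ge\frac{m_0q}m\big(1+c\Delta(m,m_1)\big)$.
\end{enumerate}
\end{theorem}

Taking $m_1$ proportional to $m$ in (c) shows that the order in (a) is optimal, too. Writing $m_0/m=1-x/\sqrt m$ with $x=m_1/\sqrt m$, and noting that $C\log(2+x)-x$ is bounded above and eventually negative, we obtain the following consequence.

\begin{corollary}\label{C2}
Let the null $p$-values be uniform and $q\le1/2$. There are absolute constants $c,C>0$ such that the supremum of the FDR over all Archimedean copulae and all $m_0$ lies between $q(1+c/\sqrt m)$ and $q(1+C/\sqrt m)$. The FDR is at most $q$ under every Archimedean copula if $m_1\ge C\sqrt m$, and it can exceed $q$ if $m_1\le c\sqrt m$.
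\end{corollary}

\section{Examples: Some families of generators}\label{sec4}

\subsection{Clayton and Gumbel copulae}
For $\psi(a)=(1+\eta a)^{-1/\eta}$ with $\eta>0$, and for $\psi(a)=\exp(-a^{1/\eta})$ with $\eta>1$, the variable $Z$ has a positive density on $(0,\infty)$. Thus $B$ is asymptotically exact for every $\pi_0\in(0,1)$, we have $\Lambda^*<q$, and Corollary~\ref{C1}(d) applies.

To evaluate $B$, order $E_1,\dots,E_{m_0-1}$ as $E_{[1]}\ge\dots\ge E_{[m_0-1]}$. Put $z_{s,v}=\max_{j\ge v}E_{[j]}/a_{s+1+j}$, with $z_{s,0}=\infty$ and $z_{s,m_0}=0$. Then $T_s=s+1+v$ on $(z_{s,v+1},z_{s,v}]$. In the Clayton case, with $F_\Gamma$ the gamma distribution function of shape $1/\eta$ and scale $1$, this gives
\[
J_s=\sum_{v=0}^{m_0-1}\Big\{F_\Gamma\Big(\frac{z_{s,v}}{\eta\,q_{s+1+v}^{\eta}}\Big)-F_\Gamma\Big(\frac{z_{s,v+1}}{\eta\,q_{s+1+v}^{\eta}}\Big)\Big\}.
\]
So $B$ can be approximated by simulating exponential variables only.

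\subsection{Ali--Mikhail--Haq, Frank and Joe copulae}
Here the generators are
\[
\frac{1-\eta}{e^a-\eta},\qquad-\frac1\eta\log\big(1-(1-e^{-\eta})e^{-a}\big),\qquad1-(1-e^{-a})^{1/\eta}.
\]
Expansion in powers of $e^{-a}$ shows that $z_{\min}=1$ and that $\omega$ equals $1-\eta$, $(1-e^{-\eta})/\eta$ and $1/\eta$, respectively. At $q=0.05$, Corollary~\ref{C1}(b) therefore applies for all $\pi_0$ if $0<\eta\le0.95$, $0<\eta\le19$ and $1<\eta\le20$, respectively. In these models the test is conservative under the Dirac-uniform configuration, but the bound $m_0q/m$ is asymptotically attained elsewhere.

\subsection{A copula outside the completely monotone class}
For $q<\alpha<1$, define $\psi_\alpha\in\Psi_m$ by \eqref{will} with
\begin{equation}\label{ext}
\PP(W=1)=q/\alpha,\qquad\PP\big(W=1-\alpha^{1/(m-1)}\big)=1-q/\alpha .
\end{equation}
Where $\psi_\alpha\le q$, it is a multiple of $(1-a)_+^{m-1}$, the Clayton generator with the most negative admissible parameter. These generators attain the order in Theorem~\ref{T3}(c). For $m=m_0=2$ and $\alpha=2/3$, the FDR equals $3q/2$, which is the maximum under arbitrary dependency.

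\section{Discussion}\label{sec5}

Suppose that a completely monotone generator is known and that the null $p$-values are uniform. Then $\LSU$ may be run at any nominal level for which $\max_{m_0}B$ does not exceed the target FDR. This is valid for every $m$ and needs no assumption on least favorable configurations. By Theorem~\ref{T2}(b), the bound used is asymptotically exact. If the copula is only known to be Archimedean, the necessary correction of the level has relative order $m^{-1/2}$ by Corollary~\ref{C2}.

Three points are left open. For a fixed generator and finite $m$, we enclose the largest FDR but do not determine it. In Theorem~\ref{T3} we identify the order of the excess but not the best constants. Finally, we do not know whether part (b) of that theorem extends to conservative null $p$-values when $m_1>0$. For $m_1=0$ it does, because the FDP is then monotone in the $p$-values.

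\section{Proofs}\label{sec6}

\subsection*{Proof of Theorem \ref{T1}}

The sign change of $h(z,t')-h(z,t)$ is also the basis of Theorem~\ref{BD}. We apply it to thresholds which move with $z$.

\begin{lemma}\label{flat}
Let $t_0\le\dots\le t_N$ be non-increasing functions from $(0,\infty)$ to $(0,1)$, and let $s(\cdot)$ be a non-increasing function from $(0,\infty)$ to $\{0,\dots,N\}$. Then there is an index $s_0$ such that $h(z,t_{s(z)}(z))\le h(z,t_{s_0}(z))$ for all $z$.
\end{lemma}

\begin{proof}
Let $s(\cdot)$ take the values $s'>s''$ on adjacent intervals of constancy $I'$ and $I''$, so that $I'$ lies to the left of $I''$. Put $d(z)=h(z,t_{s'}(z))-h(z,t_{s''}(z))$. Where the two thresholds differ, $d(z)$ has the sign of $z-\zeta(t_{s''}(z),t_{s'}(z))$, which increases with $z$. Elsewhere $d(z)=0$. Hence $d\le0$ on $I'$ or $d\ge0$ on $I''$. In the first case replace $s'$ by $s''$, and in the second replace $s''$ by $s'$. This does not decrease $h(z,t_{s(z)}(z))$ anywhere, preserves monotonicity, and removes one value. Repeat until $s(\cdot)$ is constant.
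\end{proof}

Write $K(z)=K_{m_0}(\bE/z)$. On $\Theta^u(m_0)$ all $\Phi_i$ are equal, and integrating out $E_{m_0}$ in \eqref{loo} gives
\[
\FDR_{\vt,\psi}=\frac{m_0q}m\,\E\int h(z,q_{K(z)})\,dF_Z(z).
\]
Under $D(m_0,s)$ we have $K=T_s$, which proves the last assertion. In general, fix $\bE$ and let $s(z)$ be the number of non-null $p$-values not exceeding $q_{K(z)}$ when $Z=z$. Both $K(z)$ and $s(z)$ are non-increasing. The level $K(z)$ satisfies the inequality defining $T_{s(z)}(z)$, so $T_{s(z)}(z)\ge K(z)$. Consequently at least $s(z)$ non-null $p$-values are counted at level $T_{s(z)}(z)$, and there is a crossing at that level. Thus $K(z)=T_{s(z)}(z)$. Lemma~\ref{flat} with $t_s=q_{T_s}$ bounds the integral by $\max_sJ_s$. The same lemma with the constant functions $q_1,\dots,q_m$ gives $J_s\le\max_k\E h(Z,q_k)=1$. \qed

\subsection*{Proof of Theorem \ref{T2}}

Let $\pi_0\in(0,1]$. The defining inequality of $u_\sigma(z)$ is an equality at the maximum, so
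\begin{equation}\label{f}
f_\sigma(z):=1-\sigma/u_\sigma(z)=\pi_0q\,h(z,qu_\sigma(z)).
\end{equation}
The function $u_\sigma(z)$ is strictly decreasing in $z$, non-decreasing in $\pi_0$, and non-decreasing and right-continuous in $\sigma$. Hence $\Lambda$ is non-decreasing in $\pi_0$, and right-continuous and upper semicontinuous in $\sigma$.

\emph{Step 1: small $\sigma$.} We have $1/h(z,t)=\E\exp\{(z-Z)\psi^{-1}(t)\}$. As $t\downarrow0$, it follows that $h(z_{\min},t)\uparrow1/\omega$, and that $h(z,t)\to0$ for $z>z_{\min}$.

If $\omega\ge\pi_0q$, then $\pi_0Q_z(u)<u$ for all $z\ge z_{\min}$ and all $u$. So $u_\sigma(z)\to0$ as $\sigma\downarrow0$, and \eqref{f} and bounded convergence give
\begin{equation}\label{atom}
\Lambda(\pi_0,0+)=\pi_0q .
\end{equation}
If $\omega<\pi_0q$, consider the set of $z>0$ for which $\pi_0Q_z(u)\ge u$ has a solution. It is an interval containing points above $z_{\min}$. To the right of such a point, all solutions lie in a fixed compact subset of $(0,1]$. The set therefore has the form $(0,z_2]$ with $z_{\min}<z_2<\infty$. Let $u_2$ be a solution for $z_2$. For $z\le z_2$ we have $u_\sigma(z)\ge u_2$ and $f_\sigma(z)\to1$. For $z>z_2$ we have $u_\sigma(z)\to0$ and $f_\sigma(z)\to0$. Thus
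\begin{equation}\label{noatom}
\Lambda(\pi_0,0+)=\PP(Z\le z_2)\le\pi_0q\,\E[h(Z,qu_2);Z\le z_2]<\pi_0q .
\end{equation}
The last inequality is strict because its weak form implies $\PP(Z>z_2)>0$.

\emph{Step 2: lower bounds.} Consider $D(m_0,s)$ with $m_0/m\to\pi_0'$ and $s/m\to\sigma'>0$. Its FDP is $1-s/R_m$. Given $Z=z$, the law of large numbers yields $\liminf R_m/m\ge u$ whenever $\sigma'+\pi_0'Q_z(u)>u$. We take $u=u_\sigma(z)$ and $\sigma'>\sigma$. In (a) we choose $\pi_0'=\pi_0$ and $\sigma'<\pi_1$. In (b) we choose $\pi_0=1-\sigma$, $\pi_0'=1-\sigma'$ and $s=m_1$. Fatou's lemma and $\sigma'\downarrow\sigma$ prove the lower bounds for the first sequences, and hence for all three.

\emph{Step 3: upper bounds.} Let $m_0/m\to\pi_0\in(0,1]$. We claim that the upper limits of $\sup_{\Theta(m_0)}\FDR_{\vt,\psi}$ and of $B$ are at most
\begin{equation}\label{up}
\lim_{\delta\downarrow0}\ \sup_{0<\sigma\le\pi_1+3\delta}\Lambda(\pi_0,\sigma).
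\end{equation}
Both sequences are bounded by $m_0q/m$, so by \eqref{atom} we may assume $\omega<\pi_0q$. Fix $z_1\in(z_{\min},z_2)$, then $\eps\in(0,u_2)$, and then a small $\delta>0$. Put $r(\eps)=\sup_{t\le q\eps}h(z_1,t)$, which tends to $0$ with $\eps$. By the Glivenko--Cantelli theorem, with probability tending to one,
\[
m^{-1}\#\{j\le m_0:E_j\ge x\}\quad\text{and}\quad m^{-1}(1+\#\{j<m_0:E_j\ge x\})
\]
are within $\delta$ of $\pi_0e^{-x}$ for all $x\ge0$. Fix $\bE$ in this event.

Let $\vt\in\Theta(m_0)$, and let $s(z)$ be the number of rejected false hypotheses when $Z=z$. The function $\sigma(z)=\delta\lceil s(z)/(\delta m)\rceil+\delta$ is non-increasing, takes finitely many values, and is at most $\pi_1+3\delta$ for large $m$. If $R_m>0$, then $R_m/m\le\sigma(z)+\pi_0Q_z(R_m/m)$. Hence $R_m/m\le u_{\sigma(z)}(z)$. If $u_{\sigma(z)}(z)\ge\eps$, the FDP is therefore at most
\[
1-\frac{\sigma(z)-2\delta}{u_{\sigma(z)}(z)}\le f_{\sigma(z)}(z)+\frac{2\delta}\eps .
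\]
By \eqref{f} and Lemma~\ref{flat}, $\int f_{\sigma(z)}(z)\,dF_Z(z)$ is at most the supremum in \eqref{up}. If $u_{\sigma(z)}(z)<\eps$, then $z>z_2$ and $R_m<\eps m$. By the computation leading to \eqref{loo}, the event $\{Z>z_2,R_m<\eps m\}$ contributes at most $qr(\eps)$ to the FDR. Letting $m\to\infty$, $\delta\downarrow0$ and $\eps\downarrow0$ proves the claim for the FDR.

For $B$, note that the inequality defining $T=T_s(z)$ is an equality at $k=T$. Hence $|T/m-s/m-\pi_0Q_z(T/m)|\le\delta$. With $\sigma=s/m+\delta$ this gives $T/m\le u_\sigma(z)$ and, if $T\ge\eps m$,
\[
\pi_0q\,h(z,q_T)\le1-s/T+\delta/\eps\le f_\sigma(z)+2\delta/\eps .
\]
Since $\pi_0Q_{z_1}(u_2)>u_2$, we have $T\ge u_2m$ for $z\le z_1$, provided $\delta$ is small and $m$ is large. So $T<\eps m$ implies $h(z,q_T)\le r(\eps)$. Thus $\pi_0qJ_s\le\Lambda(\pi_0,\sigma)+2\delta/\eps+r(\eps)$ for all $s$. As $J_s\le1$ always, the claim follows.

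\emph{Step 4: conclusion.} Right-continuity turns \eqref{up} into the upper bound in (a). For $z'>z$ we have $u_{\pi_1}(z')\le u_{\pi_1-}(z)\le u_{\pi_1}(z)$. Hence $u_{\pi_1-}=u_{\pi_1}$ outside the countable set of discontinuities of $u_{\pi_1}(\cdot)$, and the two suprema agree for continuous $F_Z$.

For (b), pass to a subsequence along which the maximizing $m_0$ satisfies $m_0/m\to\pi_0$. The case $\pi_0=0$ is trivial. For $0<\pi_0<1$ use $\Lambda(\pi_0,\sigma)\le\Lambda(1-\sigma,\sigma)$ for $\sigma\le\pi_1$. Let $\pi_0=1$. If $\omega\ge q$, then \eqref{atom} gives $\Lambda^*\ge\pi q$ for every $\pi<1$, so $\Lambda^*\ge q$. If $\omega<q$, then \eqref{up} equals $\PP(Z\le z_2)$. For $z\le z_2$ we have $\sigma+(1-\sigma)Q_z(u_2)\ge u_2$, so $\Lambda(1-\sigma,\sigma)\ge(1-\sigma/u_2)\PP(Z\le z_2)$. Letting $\sigma\downarrow0$ finishes the proof. \qed

\subsection*{Proof of Corollary \ref{C1}}

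We first show that $\Lambda(\pi_0,\sigma)<\pi_0q$ for $\sigma>0$. The function $a(z)=\psi^{-1}(qu_\sigma(z))$ is strictly increasing, with values in a compact subset of $(0,\infty)$. The function $\rho=-\psi'/\psi$ is positive, continuous and decreasing. Let $z_0$ be the point where $\rho(a(z))-z$ changes sign, and choose $\bar a\in[a(z_0-),a(z_0+)]$ with $\rho(\bar a)=z_0$. Convexity of $\log\psi$ yields
\[
h(z,qu_\sigma(z))\le h(z,\psi(\bar a))\,e^{-(z-z_0)(a(z)-\bar a)} .
\]
The exponential factor is smaller than $1$ for $z\ne z_0$, and the assertion follows from \eqref{f}.

Part (a) now follows from Theorem~\ref{T2}, \eqref{noatom} and upper semicontinuity. The first assertion of (b) follows from Theorem~\ref{T2} and \eqref{atom}. Under $D(m_0,m_1)$, the Glivenko--Cantelli theorem gives $\limsup R_m/m\le u_{\pi_1}(Z)$, so the upper limit of the FDR is at most $\Lambda(\pi_0,\pi_1)<\pi_0q$. For (c), Step 4 gave $\Lambda^*\ge q$ if $\omega\ge q$. If $\omega<q$, use $\Lambda(1-\sigma,\sigma)\le\Lambda(1,\sigma)$ and \eqref{noatom} for small $\sigma$, and $\Lambda(1-\sigma,\sigma)\le(1-\sigma)q$ otherwise.

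For (d), take $\vt=D(m_0,s)$, so that $\Gamma_k^i(z)=\PP(T_s(z)\le k)$. Summation by parts and $\E h(Z,t)=1$ give $m_0q/m-b=\FDR_{\vt,\psi}+b'$, where $b'$ is the expression \eqref{b} with $Z<z_k^*$ in place of $Z\ge z_k^*$. Its integrands are non-negative. By Theorem~\ref{T2}(a), it suffices to bound $b'$ away from zero uniformly in $s$. Put $z'=\zeta(q\pi_0/4,q\pi_0/2)$ and $\eps=\pi_0(1-Q_{z'}(1))/4$. Choose $z''\in(0,z')$ with $\pi_0Q_{z''}(\pi_0/2)>\pi_0-\eps$. Consider those $k$ for which $\pi_0-2\eps\le(k-s)/m\le\pi_0-\eps$. They satisfy $k\ge\pi_0m/2$, hence $z_k^*\ge z'$. By the law of large numbers, $\Gamma_k^i(z')\to1$ and $\Gamma_k^i(z'')\to0$, uniformly in $k$ and $s$. Summing over these $k$, we get for large $m$
\[
b'\ge\frac{m_0q}{2m}\,\E[h(Z,t)-h(Z,t');Z\le z'']
\]
with some $t,t'\in[q\pi_0/2,q]$ such that $t'-t\ge q\eps/2$. The expectation is positive and continuous on this compact set of pairs. \qed

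\subsection*{Proof of Theorem \ref{T3}(a)}

From here on $n=m-1$, and $c,C$ are positive absolute constants which may change from line to line. Fix $i\in I_0$ and write $K=K_i$. Put $g_k(y)=\PP(K(y\bS)\le k)$ for $y>0$, and $g_k(y)=1$ for $y\le0$. These functions are non-increasing. For $w>0$ let
\[
G_k(w)=(1-a_k/w)_+^n,\qquad\beta_k(w)=mG_k(w)/k,
\]
so that $\E\beta_k(W)=q$. Given $W=w$, the event $\{X_i\ge a_k\}$ has probability $G_k(w)$. Conditionally on this event, the other coordinates of $\bX$ are distributed as those of $(w-a_k)\bS$. Summation by parts in \eqref{loo} therefore gives
\[
\Phi_i=q+\sum_{k<m}\E\big[\beta_k(W)g_k(W-a_k)-\beta_{k+1}(W)g_k(W-a_{k+1})\big].
\]
Let $x_k=1-(k/(k+1))^{1/n}\le1/(nk)$ and $y_k^*=(a_k-a_{k+1})/x_k$. The difference $\beta_{k+1}(w)-\beta_k(w)$ is non-negative for $w-a_{k+1}\le y_k^*$ and non-positive otherwise, and it has mean zero at $w=W$. Centering at the sign change, as Bodnar and Dickhaus (2014) did in their setting, we obtain
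\begin{equation}\label{dec}
\Phi_i=q+\E\Big[\sum_{k<m}A_k(W)-L(W)\Big],
\end{equation}
where
\begin{align*}
A_k(w)&=\beta_k(w)\{g_k(w-a_k)-g_k(w-a_{k+1})\},\\
L(w)&=\sum_{k<m}\{\beta_{k+1}(w)-\beta_k(w)\}\{g_k(w-a_{k+1})-g_k(y_k^*)\}.
\end{align*}
Every $A_k$ and every summand of $L$ is non-negative. The terms $A_k$ are controlled by the following smoothness property, which is uniform in the marginal distributions.

\begin{lemma}\label{smooth}
For $y>0$ and $0<v\le\delta\le m^{-1/2}$,
\[
g_k(y)-g_k(ye^v)\le\frac v\delta\{g_k(ye^\delta)-g_k(ye^{2\delta})\}+Cmv\delta+Cm^{-3}.
\]
\end{lemma}

\begin{proof}
We use two known facts. If independent variables have log-concave densities, then the conditional expectation of a coordinatewise non-increasing function given their sum is non-increasing in the sum (Efron, 1965). A log-concave density is bounded by the reciprocal of its standard deviation (Lov\'asz and Vempala, 2007, Lemma 5.5).

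We may assume that $m$ is large. We use only that $t_{j,l}$ is non-increasing in $l$, so after rescaling the thresholds we may assume $y=m$. Set $t_{i,l}=0$ in this proof, so that $N_l(x)=\#\{j:x_j\ge t_{j,l}\}$. If $f_\Sigma$ is the density of $\Sigma$, then $g_kf_\Sigma$ is the density of the measure $\PP(K(\bE)\le k,\Sigma\in\cdot\,)$.

Put $p_j(0)=0$, $p_j(l)=e^{-t_{j,l}}$ for $1\le l\le m$, and $p_j(m+1)=1$, and interpolate linearly. Choose $0=\lambda_0<\lambda_1<\lambda_2<\lambda_3=m+1$ with $\sum_jp_j(\lambda_r)=rm/3$. Give index $j$ the label $r\in\{1,2,3\}$ if $p_j(\lambda_{r-1})<e^{-E_j}\le p_j(\lambda_r)$, and denote the probability of this by $p_{jr}$. At a level $l\in(\lambda_{r-1},\lambda_r]$, all indices with smaller labels are counted and none with larger labels. Given the labels, therefore,
\[
\{K(\bE)\le k\}=\Omega_1\cap\Omega_2\cap\Omega_3,
\]
where $\Omega_r$ is a decreasing event in the variables with label $r$.

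Given the labels, the $E_j$ are independent with log-concave densities. If $j$ has label $r$, its density is at most $1/p_{jr}$, so its variance is at least $p_{jr}^2/12$. The sum of $p_{jr}^2$ over the indices with label $r$ has mean $\sum_jp_{jr}^3\ge m/27$. Call the labels good if this sum is at least $m/54$ for each $r$. By Hoeffding's inequality, they are good with probability at least $1-3e^{-cm}$.

Condition on good labels. The sum $\Sigma_r$ of the variables with label $r$ has a log-concave density $\phi_r\le C/\sqrt m$. By Efron's theorem, $\tilde\phi_r(x)=\phi_r(x)\PP(\Omega_r\mid\Sigma_r=x)$ is the product of a unimodal function and a monotone function with values in $[0,1]$. Its supremum and total variation are thus at most $C/\sqrt m$. Placing at most one derivative on each factor, we see that $F=\tilde\phi_1*\tilde\phi_2*\tilde\phi_3$ satisfies
\[
\|F^{(d)}\|_\infty\le Cm^{-(d+1)/2},\qquad d=0,1,2,
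\]
where the second derivative is a weak one. Let $\bar F$ be the sum of these convolutions over the good labels, weighted by their probabilities. It obeys the same bounds, and $\|g_kf_\Sigma-\bar F\|_1\le3e^{-cm}$.

At the points $me^u$ with $|u|\le3/\sqrt m$, we have $f_\Sigma\ge c/\sqrt m$, $|(\log f_\Sigma)'|\le C/\sqrt m$ and $|(\log f_\Sigma)''|\le C/m$. On this range, $\gamma(u)=(\bar F/f_\Sigma)(me^u)$ therefore satisfies
\[
|\gamma'|\le C\sqrt m,\qquad|\gamma''|\le Cm,\qquad\int|g_k(me^u)-\gamma(u)|\,du\le Ce^{-cm}.
\]
Since $g_k$ is monotone, a discrepancy $|g_k(me^u)-\gamma(u)|>m^{-3}$ at some $u\in[0,2/\sqrt m]$ would persist, with half the size, on an interval of length $cm^{-7/2}$. This is impossible for large $m$. Finally, the difference quotients of $\gamma$ over $[0,v]$ and over $[\delta,2\delta]$ differ by at most $Cm\delta$. The lemma follows.
\end{proof}

With $\delta=m^{-1/2}$, the lemma gives $g_k(y)-g_k(ye^v)\le C\sqrt m\,v+Cm^{-3}$. For $v>m^{-1/2}$ this is trivially true. Put $v_k=n^{-1}\log(G_{k+1}/G_k)$ if $G_k>0$, so that $w-a_{k+1}=(w-a_k)e^{v_k}$, and put $v_k=0$ otherwise. Then
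\begin{equation}\label{crude}
A_k\le C\sqrt m\,\beta_kv_k+Cm^{-3}\beta_k,\qquad
\beta_kv_k\le\frac{m(G_{k+1}-G_k)}{nk},\qquad
\E[\beta_kv_k]\le\frac q{nk}.
\end{equation}
Inserting this into \eqref{dec} and dropping $L$ proves (a). \qed

\subsection*{Proof of Theorem \ref{T3}(b)}

We show that, for small $k$, a large term $A_k$ is outweighed by $L$. Put $M=\sqrt m+m_1$ and $\xi_k=(kM^2/m^2)^{1/30}$. For $\xi=\xi_k$ we have
\begin{equation}\label{scales}
\frac Mm=\frac{\xi^{15}}{\sqrt k},\qquad\frac1m\le\frac km\le\xi^{30},\qquad
\frac{\log(em/k)}{\sqrt m}\le\frac{C(k/m)^{1/3}}{\sqrt k}\le\frac{C\xi^{10}}{\sqrt k}.
\end{equation}
Let $\xi_*$ be a small absolute constant. Given $w$ and $k<m$, write
\[
y=w-a_k,\qquad\delta=\xi/\sqrt m,\qquad y_1=ye^\delta,\qquad y_2=ye^{2\delta}.
\]
Call $k$ \emph{critical} for $w$ if
\[
\xi\le\xi_*,\qquad G_k>m^{-5}G_m,\qquad g_k(y_1)-g_k(y_2)>\xi^2 .
\]
By \eqref{scales}, the first condition forces $m$ to be large and $\delta\ge6\log(m)/n$.

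\begin{lemma}\label{crit}
Let $\vt\in\Theta^u(m_0)$. If $\xi_*$ is small enough and $k$ is critical for $w$, then
\[
L(w)\ge\frac{c\,\xi^4}{\sqrt k},\qquad\sqrt m\sum_{j=k}^{m-1}\beta_jv_j\le\frac{C\xi^8}{\sqrt k},
\]
with constants that do not depend on $\xi_*$.
\end{lemma}

\begin{proof}
Put $n_0=m_0-1\ge m-M\ge m/2$, $k'=\lceil\xi^{10}m\rceil$ and $p_j=e^{-ma_j/y}$. Let $Y_j$ be the number of $\nu\in I_0\setminus\{i\}$ with $e^{-E_\nu}\le p_j$. It is binomial with parameters $n_0$ and $p_j$.

\emph{Step 1: an upper bound for $p_j$.} The event $\{\Sigma\le m\}$ has probability at least $1/2$, is independent of $\bS$, and implies $\bE/m\le\bS$. Since $g_k(y)>\xi^2$, we get
\begin{equation}\label{nocross}
\PP(Y_j<j\text{ for all }j>k)\ge\xi^2/2 .
\end{equation}
By Chebyshev's inequality,
\begin{equation}\label{pj}
mp_j\le C(j+\xi^{-2})\qquad(j>k).
\end{equation}
In particular $p_{k'}\le C\xi^{10}$.

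\emph{Step 2: the levels up to $k'$ are insensitive to scaling.} Let $\mathcal A$ be the increasing set of points with a crossing at some level in $(k,k']$, and put $\lambda(u)=\PP(e^uy\bE/m\in\mathcal A)$ for $|u|\le4/\sqrt m$. Differentiating the exponential densities shows that $\lambda'(u)$ is the covariance of $\Sigma$ with the indicator of this event. Let $t=e^{-u}\log(1/p_{k'})$. For $\nu\in I_0$, the indicator is non-decreasing in $E_\nu$ and constant for $E_\nu<t$. Its covariance with $E_\nu\mathbf 1\{E_\nu<t\}$ is therefore non-positive. Dropping these terms and applying the Cauchy--Schwarz inequality, we obtain
\[
\lambda'(u)\le\big(m_1+m\,\E[E_1^2;E_1\ge t]\big)^{1/2}\le\big(m_1+Cm\sqrt{p_{k'}}\big)^{1/2}\le C\xi^{5/2}\sqrt m .
\]
The event $\{|\log(\Sigma/m)|\le3/\sqrt m\}$ has probability at least $1/2$ and is independent of $\bS$. Hence
\[
\PP(y_1\bS\notin\mathcal A,\ y_2\bS\in\mathcal A)\le2\{\lambda(4/\sqrt m)-\lambda(-4/\sqrt m)\}\le C\xi^{5/2}\le\xi^2/4 .
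\]

\emph{Step 3: a high level where $\beta$ is almost $1$ or larger.} We use the inequalities of Chebyshev and of Dvoretzky, Kiefer and Wolfowitz (DKW). Outside an event of probability $\xi^2/4$, we have $|\Sigma-m|\le3\sqrt m/\xi$, and all threshold counts of the null $E_\nu$, $\nu\ne i$, are within $\sqrt m/\xi$ of their means. As $u\mapsto\exp(-xe^u)$ is $1$-Lipschitz for every $x>0$, this implies $N_j(y_2\bS)\le mp_j+C_1M/\xi$ for all $j$, with an absolute constant $C_1$. Combine this with Step 2 and with $\PP(K(y_1\bS)\le k<K(y_2\bS))>\xi^2$. With probability at least $\xi^2/2$, we then have $K(y_1\bS)\le k$, while $j=K(y_2\bS)$ satisfies
\[
j>k'\qquad\text{and}\qquad mp_j\ge j-C_1M/\xi .
\]
Let $l$ be the smallest integer with these two properties. Then
\begin{equation}\label{gap}
g_j(y_1)-g_j(y_2)\ge\xi^2/2\qquad(k\le j<l),
\end{equation}
and $mp_l/l\ge1-C\xi^4/\sqrt k$ by \eqref{scales}.

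In particular $p_l\ge m^{-1/3}/2$, so $G_m\ge(1-a_l/y)^n\ge1/m$ and $G_k\ge m^{-6}$. Consequently $\log(w/y)\le6\log(m)/n\le\delta$, that is, $w\le y_1$. It also follows that $a_j/y\le C\log(m)/m$ for $j\ge k$, and hence $|\log(G_j/p_j)|\le C\log^2(m)/m\le CM/m$. Together with \eqref{pj}, this gives
\begin{equation}\label{beta}
\beta_l\ge1-C\xi^4/\sqrt k,\qquad\beta_j\le C\xi^{-2}\quad(j>k).
\end{equation}

\emph{Step 4: a low level where $\beta$ is smaller.} Suppose that $n_0p_j\ge(1-\eps)j$ for all $j\in(k,k']$ and some $\eps\in(0,1)$. Define $\tilde Y_j$ like $Y_j$, with $(1-\eps)j/n_0$ in place of $p_j$. For $r$ independent uniform variables and $\alpha\le1$, the probability that $U_{(j)}\le j\alpha/r$ for some $j$ equals $\alpha$ (Simes, 1986). Conditioning on $\tilde Y_J$, we deduce that
\[
\PP(\tilde Y_j<j\text{ for all }j\le J)=\E(1-\tilde Y_J/J)_+\qquad(J\le k').
\]
For $J=k'$ this is at most $\eps+1/\sqrt{k'}$. For $J=k$ it is at least $c/\sqrt k$. Indeed, $\tilde Y_k$ is dominated by a binomial variable with mean $k$, variance at least $k/2$ and fourth central moment at most $4k^2$, whose mean absolute deviation is at least $c\sqrt k$ by H\"older's inequality.

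Decreasing events in independent variables are positively correlated (Harris, 1960). Apply this to the events that $\tilde Y_j<j$ on $[1,k]$ and on $(k,k']$. With \eqref{nocross} we get
\[
\xi^2/2\le C\sqrt k\,(\eps+1/\sqrt{k'})\le C\sqrt k\,\eps+C\xi^{10}.
\]
Thus there is $j_0\in(k,k']$ with $n_0p_{j_0}/j_0\le1-c\xi^2/\sqrt k$. Since $\beta_{j_0}\le(1+CM/m)\,n_0p_{j_0}/j_0$, it follows from \eqref{scales} and \eqref{beta} that
\begin{equation}\label{rise}
\sum_{j=j_0}^{l-1}(\beta_{j+1}-\beta_j)\ge c\,\xi^2/\sqrt k .
\end{equation}

\emph{Step 5: conclusion.} For $j\ge k$ we have $y\le w-a_{j+1}\le y_1$. If $y_j^*\le y_2$, then
\[
\frac{\beta_j}{\beta_{j+1}}\ge\Big(\frac{1-x_je^{2\delta}}{1-x_j}\Big)^n\ge1-\frac{C\delta}j .
\]
By \eqref{beta} and \eqref{scales}, such indices contribute at most $C\xi^{-2}\delta\log(em/k)\le C\xi^9/\sqrt k$ to \eqref{rise}. For each remaining index in \eqref{rise}, we have $\beta_{j+1}\ge\beta_j$, and the $j$-th summand of $L$ is at least $(\beta_{j+1}-\beta_j)\xi^2/2$ by \eqref{gap}. This proves the first assertion. By \eqref{crude}, $n\beta_jv_j\le\beta_{j+1}-\beta_j+\beta_{j+1}/j$. The sum of these terms over $j\ge k$ is at most $C\xi^{-2}\log(em/k)$, and \eqref{scales} gives the second assertion.
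\end{proof}

Fix $\xi_*$ so small that Lemma~\ref{crit} and \eqref{crude} imply
\begin{equation}\label{absorb}
\sum_{j=k}^{m-1}A_j\le L+Cm^{-3}\sum_{j=k}^{m-1}\beta_j
\end{equation}
for every critical $k$. If $k$ is not critical, then
\begin{equation}\label{noncrit}
A_k\le C\min(\xi_k,1)\sqrt m\,\beta_kv_k+Cm^{-3}(\beta_k+\beta_m).
\end{equation}
For $\xi_k>\xi_*$ this follows from \eqref{crude}. For $G_k\le m^{-5}G_m$ it follows from $A_k\le\beta_k\le m^{-4}\beta_m$. In the remaining case $v_k\le5\log(m)/n\le\delta$ and $g_k(y_1)-g_k(y_2)\le\xi_k^2$, so it follows from Lemma~\ref{smooth}.

For each $w$, apply \eqref{absorb} at the smallest critical index, if there is one, and \eqref{noncrit} to all indices not covered in this way. Then \eqref{dec} and \eqref{crude} give
\[
\Phi_i\le q+\frac{Cq}{\sqrt m}\sum_{k<m}\frac{\min(\xi_k,1)}k+\frac{Cq}{m^2}.
\]
Splitting the sum at $k=m^2/M^2$ bounds it by $C+\log(M^2/m)\le C\log(2+m_1/\sqrt m)$. \qed

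\subsection*{Proof of Theorem \ref{T3}(c)}

We use $\psi_\alpha$ from \eqref{ext} with $1/2<\alpha<1$. Then $1-a_k=(\alpha k/m)^{1/n}$, and $\beta_k(W)=\alpha\mathbf 1\{W=1\}$ for all $k$. So $L(W)=0$, and \eqref{dec} becomes
\begin{equation}\label{excess}
\frac{\Phi_i}q-1=\sum_{k<m}\PP\big(K(k,\alpha)\le k<K(k+1,\alpha)\big),\qquad K(k,\alpha):=K((1-a_k)\bS).
\end{equation}
Let $l=\lfloor m/3\rfloor$ and $l'=\lfloor m/2\rfloor$. We consider two configurations of the form $F_j(q_\nu)=q_{\kappa_j(\nu)}$.
\begin{itemize}
\item[(A)] All $p$-values are uniform, so $\kappa_j(\nu)=\nu$.
\item[(B)] The null $p$-values are uniform. For $j\notin I_0$ we take $\kappa_j(\nu)=l'$ if $l\le\nu\le l'$, and $\kappa_j(\nu)=\nu$ otherwise.
\end{itemize}
In both cases \eqref{excess} does not depend on $q$. Under (A), $1-g_{m-1}(y)=(1-na_m/y)_+^n$, so the term $k=m-1$ is positive for $\alpha$ close to $1$. This settles bounded $m$, and we assume from now on that $m$ is large.

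\emph{Step 1: averaging over $\alpha$.} Put $\tau=(m/\alpha)^{1/n}$. In the computation of $K(k,\alpha)$, an index $j\ne i$ is counted at level $\nu$ if and only if
\begin{equation}\label{thr}
S_j\ge k^{-1/n}\big(\tau-\kappa_j(\nu)^{1/n}\big).
\end{equation}
Let $\theta\in(0,1/2]$ and $H\ge1$ be constants, and let $3/5\le\alpha_-<\alpha_+<1$ with $\alpha_+-\alpha_-\le2H/\sqrt m$. Define
\[
\mathcal F_k=\{K(k,\alpha_-)\le k<K(k,\alpha_+)\le(1-\theta)m\}.
\]
On $\mathcal F_k$, let $\tau^*$ be the largest $\tau$ for which $K(k,\alpha)>k$. At $\tau^*$ there is a crossing at some level $\nu\in(k,(1-\theta)m]$. There $\kappa_j(\nu)\le(1-\theta)m$, so $\tau^*-\kappa_j(\nu)^{1/n}\ge\theta/n$ for all $j$. Also $(1+1/k)^{1/n}-1\ge1/(2kn)$. For $\tau^*<\tau\le\tau^*+\theta/(2kn^2)$, the thresholds \eqref{thr} at level $\nu$ for $(k+1,\tau)$ are therefore no larger than those for $(k,\tau^*)$. Hence the $k$-th event in \eqref{excess} occurs for all these $\tau$.

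These values of $\tau$ lie in a deterministic interval of length at most $CHm^{-3/2}$, on which $1/2<\alpha<1$. Averaging \eqref{excess} over it, we find an $\alpha$ with
\begin{equation}\label{avg}
\frac{\Phi_i}q-1\ge\frac{c\,\theta}{H\sqrt m}\sum_{k<m}\frac{\PP(\mathcal F_k)}k .
\end{equation}

To estimate $\PP(\mathcal F_k)$, we compare with the \emph{independent model}, in which $\bS$ is replaced by $\bE/m$. Both $\{\Sigma\le m\}$ and $\{\Sigma\ge m\}$ have probability at least $1/3$ and are independent of $\bS$. So an increasing or decreasing event is at most three times as likely as in the independent model. In that model, \eqref{thr} has probability
\[
\frac{\alpha\kappa_j(\nu)}m\big(1+O(m^{-1}\log^2m)\big),
\]
uniformly in $j$, $k$, $\nu$ and $\alpha$.

\emph{Step 2: configuration (A).} Take $\alpha_+=1-1/\sqrt m$, $\alpha_-=1-H/\sqrt m$ and $m/4\le k<l'$. At $\alpha_+$ there is a crossing at level $l'$ whenever $\Sigma\le m$ and there is one in the independent model. In that model $N_{l'}$ has mean $l'-\sqrt m/2+O(\log^2m)$. The covariance matrix of $(\mathbf 1\{E_1\ge\log2\},E_1)$ is non-singular. By the bivariate central limit theorem, the crossing thus has probability at least an absolute constant $c_1>0$.

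In the independent model, a crossing above $m/4$ at $\alpha_-$ requires the uniform empirical process to exceed $H/5$. A crossing above $(1-\theta)m$ at $\alpha_+$ requires it to exceed $1/3$ somewhere on $[1-2\theta,1]$. By Donsker's theorem, we can fix $H$ large and $\theta$ small so that each of these events has probability at most $c_1/12$ for large $m$. Then $\PP(\mathcal F_k)\ge c_1/2$, and \eqref{avg} is at least $c/\sqrt m$. For any fixed $H'$, this proves (c) when $m_1\le H'\sqrt m$.

\emph{Step 3: configuration (B).} Let $\pi=m_1/m\ge H'/\sqrt m$. Take $\theta=1/2$, $\alpha_0=1/(1+\pi/2)$ and $\alpha_\pm=\alpha_0\pm H/\sqrt m$, with a new constant $H$. Note that $2/3\le\alpha_0\le1-\pi/3$. For $k<l$, the event $\mathcal F_k$ occurs unless one of the following monotone events occurs:
\begin{enumerate}
\item[(i)] at $\alpha_+$ there is no crossing at level $l$;
\item[(ii)] at $\alpha_-$ there is a crossing in $[l,l']$;
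\item[(iii)] at $\alpha_+$ there is a crossing above $k$ and outside $[l,l']$.
\end{enumerate}
Consider the independent model. For $l\le\nu\le l'$, the mean of $N_\nu$ is
\[
\alpha\{(1-\pi)\nu+\pi l'\}+O(\log^2m)\le(\alpha/\alpha_0)\nu+O(\log^2m),
\]
with equality at $\nu=l$. Both (i) and (ii) thus require a deviation of at least $H\sqrt m/4$ from the mean. By the DKW inequality, applied separately to the null and the non-null indices, each has probability at most $1/20$ for a suitable absolute $H$.

If $H'\ge13H$, then at $\alpha_+$ and outside $[l,l']$ we have $N_\nu\le1+Y'_\nu$, where $Y'_\nu=\#\{j:e^{-E_j}\le(1-\pi/4)\nu/m\}$. The sequence $Y'_\nu/\nu$ is a reverse martingale with mean $1-\pi/4$ and variance at most $1/\nu$. For $k\ge1280/\pi^2$, event (iii) requires it to deviate by $\pi/8$ at some $\nu>k$. By Doob's inequality, this has probability at most $64/(k\pi^2)\le1/20$.

Hence $\PP(\mathcal F_k)\ge1-9/20$ for $1280/\pi^2\le k<l$. The sum of $1/k$ over this range is at least $\log(cm_1^2/m)$, which exceeds $\log(2+m_1/\sqrt m)$ if $H'$ is large enough. Now \eqref{avg} and \eqref{loo} complete the proof. \qed

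\begin{thebibliography}{99}
\bibitem{BH} Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. Ser. B} \textbf{57}, 289--300.
\bibitem{BY} Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} \textbf{29}, 1165--1188.
\bibitem{BoD} Bodnar, T. and Dickhaus, T. (2014). False discovery rate control under Archimedean copula. \emph{Electron. J. Stat.} \textbf{8}, 2207--2241. Quoted from arXiv:1305.3897.
\bibitem{CRW} Chi, Z., Ramdas, A. and Wang, R. (2022). Multiple testing under negative dependence. arXiv:2212.09706.
\bibitem{Do} Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.
\bibitem{Ef} Efron, B. (1965). Increasing properties of P\'olya frequency functions. \emph{Ann. Math. Statist.} \textbf{36}, 272--279.
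\bibitem{FDR} Finner, H., Dickhaus, T. and Roters, M. (2007). Dependency and false discovery rate: asymptotics. \emph{Ann. Statist.} \textbf{35}, 1432--1455.
\bibitem{GR} Guo, W. and Rao, M. B. (2008). On control of the false discovery rate under no assumption of dependency. \emph{J. Statist. Plann. Inference} \textbf{138}, 3176--3188.
\bibitem{Ha} Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} \textbf{56}, 13--20.
\bibitem{Le} Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.
\bibitem{LZ} Li, Z. and Zhang, Z. (2026). Sharp false discovery rate bounds for the Benjamini--Hochberg procedure under conditional independence. arXiv:2612.48850.
\bibitem{LV} Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} \textbf{30}, 307--358.
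\bibitem{MO} Marshall, A. W. and Olkin, I. (1988). Families of multivariate distributions. \emph{J. Amer. Statist. Assoc.} \textbf{83}, 834--841.
\bibitem{MN} McNeil, A. J. and Ne\v{s}lehov\'a, J. (2009). Multivariate Archimedean copulas, $d$-monotone functions and $\ell_1$-norm symmetric distributions. \emph{Ann. Statist.} \textbf{37}, 3059--3097.
\bibitem{Sa} Sarkar, S. K. (2002). Some results on false discovery rate in stepwise multiple testing procedures. \emph{Ann. Statist.} \textbf{30}, 239--257.
\bibitem{Si} Simes, R. J. (1986). An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika} \textbf{73}, 751--754.
\bibitem{Su} Su, W. J. (2018). The FDR-linking theorem. arXiv:1812.08965.
\end{thebibliography}
\end{document}
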